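\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\charac}{char}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\underline{n}}
\newcommand{\dd}{\underline{d}}
\newcommand{\ee}{\underline{e}}
\newcommand{\Af}{\mathbf{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\parindent0pt
\title{\bf Nested Hilbert schemes and commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

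\begin{abstract}
We determine the singularities of the nested Hilbert scheme $\Hilb^{n,m}(S)$ of a smooth surface: up to smooth factors, they are singularities of the scheme of commuting pairs of matrices of size $m-n$, and for large $n$ all of these occur. By a recent theorem of Sempliner and Yang, $\Hilb^{n,m}(S)$ is therefore normal and Cohen--Macaulay in characteristic zero, for all $n$ and $m$. This answers a question of Jelisiejew. For longer nestings we characterize the Cohen--Macaulay and the Gorenstein cases and relate them to representation types.
\end{abstract}

\section{Introduction}\label{intro}
The Hilbert scheme of points on a smooth surface $S$ is smooth by a theorem of Fogarty \cite{Fo1}. The nested Hilbert scheme $\Hilb^{n,m}(S)$, which parametrizes pairs $Z\subset Z'$ of subschemes of lengths $n<m$, is smooth if $m=n+1$ and singular for all other $m>n\geq1$, as shown by Cheah \cite{Ch}.\\[1ex]
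Gangopadhyay, Rasul and Sebastian proved that $\Hilb^{n,m}(S)$ is irreducible \cite{GRS}, but its scheme structure has been understood in few cases. It is normal and Cohen--Macaulay, with rational singularities, for $n=1$ by Fogarty \cite{Fo2} and Song \cite{So}, and for $n=2$ by Ramkumar and Sammartano \cite{RS}. Ryan and Taylor studied the lengths $(n,n+1,n+2)$ in \cite{RT}. In Problem X of his list \cite{Je}, not marked as solved in the update of 2026, Jelisiejew asks what the singularities of $\Hilb^{n,m}(\Af^2)$ are and whether this scheme can be non-reduced. Our main result answers both questions in characteristic zero.
\begin{theorem*}[\ref{twostep}]
Let $S$ be a smooth surface over an algebraically closed field of characteristic zero. Then $\Hilb^{n,m}(S)$ is reduced, normal and Cohen--Macaulay for all $n<m$. If it is singular, then its singular locus has codimension $4$ and it is not Gorenstein.
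\end{theorem*}
We translate the objects into commuting operators on a vector space with extra structure, a setting which resembles the graded nilpotent pairs of Boos \cite{Bo}. To a chain of ideals $I_0\supset\dots\supset I_r$ of $K[X,Y]$ we attach the operators $X$ and $Y$ on the flagged space $I_0/I_r$. This forgets $I_0$ altogether. We show in Section \ref{SectLink} that it nevertheless retains the singularity.
\begin{theorem*}[\ref{link}, \ref{image}]
In every characteristic, a principal bundle over $\Hilb^{n_0,\dots,n_r}(\Af^2)$ maps smoothly to the commuting scheme of the parabolic subalgebra with block sizes $n_1-n_0,\dots,n_r-n_{r-1}$. This map is surjective if and only if $n_0\geq\binom{n_r-n_0}{2}$.
\end{theorem*}
The one deep result which we quote is that the commuting scheme of $\mathfrak{gl}_d$ is normal and Cohen--Macaulay. It is due to Sempliner and Yang and appears in the preprint \cite{SY}. The theorem just stated does not depend on it, and shows that no weaker input can suffice: in any characteristic, the two problems are equivalent (Corollary \ref{equivalent}). We do not settle the case of positive characteristic.\\[1ex]
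Longer nestings can be reducible and non-reduced \cite{RT,GGGL}. In Theorem \ref{manystep} we prove that $\Hilb^{n_0,\dots,n_r}(S)$ is Cohen--Macaulay exactly if its dimension is $2n_r$. In particular, every irreducible nested Hilbert scheme of a surface is reduced and Cohen--Macaulay. It is normal if the sequence of block sizes is of finite type. On the other side, a negative value of the Tits form of a staircase algebra \cite{Bo} shows that the main theorem does not extend to three subschemes.\\[1ex]
Parabolic commuting varieties have been linked to nested Hilbert schemes by Bulois and Evain \cite{BE} and by Boos and Bulois \cite{BB}. There the operators act on $K[X,Y]/I_r$ and have a cyclic vector, so that the matrices have size $n_r$; ours have size $n_r-n_0$ and are arbitrary. Our lifting argument is in the spirit of the smoothness theorem of Martin-Deschamps and Perrin for the Rao module of a space curve \cite{MP}. The dimension counts of Section \ref{SectTypes} follow Goddard and Goodwin \cite{GG} and \cite{BB}; we include the short proofs.

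\section{Theoretical background}\label{SectTheory}
Let $K$ be an algebraically closed field, let $R=K[X,Y]$ and $\mm=(X,Y)$. For $K$-algebras $A$ and $B$ we write $B_A=B\otimes_KA$. Surfaces are smooth, connected and quasi-projective over $K$.

\subsection{Nested Hilbert schemes}\label{nested}
Let $\nn=(n_0<\dots<n_r)$ with $n_0\geq0$ and $r\geq1$. Its \textit{gap vector} is $\dd=(d_1,\dots,d_r)$, where $d_i=n_i-n_{i-1}$, and we put $d=n_r-n_0$. The $A$-points of $H(\nn):=\Hilb^{\nn}(\Af^2)$ are the chains of ideals $I_0\supset\dots\supset I_r$ of $R_A$ such that $R_A/I_i$ is locally free of rank $n_i$ over $A$. The chains of reduced subschemes form a smooth irreducible open subscheme of dimension $2n_r$. The same holds for $\Hilb^{\nn}(S)$.\\[1ex]
The scheme $H(\nn)$ is connected. Indeed, passing to initial ideals shows that each irreducible component contains a chain of monomial ideals. Such a chain is a limit of chains of reduced subschemes: for distinct scalars $\lambda_0,\lambda_1,\dots$, replace $X^aY^b$ by $\prod_{i<a}(X-t\lambda_i)\prod_{j<b}(Y-t\lambda_j)$ and let $t$ tend to $0$.\\[1ex]
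Deformations of a chain can be chosen independently at the points of its support, and they only depend on the completions of the surface at these points. Hence $\Hilb^{\nn}(S)$ and $H(\nn)$ have the same completed local rings at closed points, for every surface $S$. Dimension, reducedness, normality, the codimension of the singular locus, and the Cohen--Macaulay, Gorenstein and complete intersection properties can thus be examined on $H(\nn)$.\\[1ex]
We use the Hilbert--Burch theorem for flat families, see \cite[\S8]{Ha}.
\begin{lemma}\label{HB}
Let $\Oc$ be the localization of $R$ at a finite non-empty set of closed points. Let $A'\to A$ be a surjection of local Artinian $K$-algebras with residue field $K$, and let $I\subseteq\Oc_A$ be an ideal such that $\Oc_A/I$ is free of finite rank over $A$.
\begin{enumerate}
\item For some $g\geq1$ there is an exact sequence
\[0\to\Oc_A^{\,g}\xrightarrow{M}\Oc_A^{\,g+1}\xrightarrow{\Delta}I\to0\]
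in which $\Delta$ is given by the signed maximal minors of $M$.
\item Let $M'$ be any lift of $M$ to $\Oc_{A'}$ and let $I'$ be its ideal of maximal minors. Then the corresponding sequence for $M'$ and $I'$ is exact, and $\Oc_{A'}/I'$ is free over $A'$ and lifts $\Oc_A/I$.
\end{enumerate}
\end{lemma}

\subsection{Commuting schemes}\label{commuting}
Let $V=K^d$ and fix a flag $V=V_0\supset\dots\supset V_r=0$ with $\dim V_{i-1}/V_i=d_i$. We denote its stabilizer by $P\subseteq\GL(V)$, the Lie algebra of $P$ by $\pp=\pp(\dd)$, and the nilradical of $\pp$ by $\uu$. The \textit{commuting scheme} $\CC(\dd)$ is the closed subscheme of $\pp\times\pp$ defined by the entries of $xy-yx$. An $A$-point of $\CC(\dd)$ is an $R_A$-module structure on $V\otimes A$ for which the $V_i\otimes A$ are submodules. These definitions make sense if some $d_i$ are zero. For $r=1$ we write $\CC(d)$.\\[1ex]
In every characteristic, $\CC(d)$ is irreducible of dimension $d^2+d$ \cite{MT}. The following is the case $\mathfrak{gl}_d$ of the main theorem of Sempliner and Yang \cite{SY}.
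\begin{theorem}\label{SY}
If $\charac K=0$, then the scheme $\CC(d)$ is normal and Cohen--Macaulay for every $d$.
\end{theorem}
We also need a result of Baranovsky \cite{Ba}: in characteristic zero, the variety of commuting pairs of nilpotent $d\times d$-matrices is irreducible of dimension $d^2-1$.

\subsection{Representation types and the Tits form}\label{types}
We call $\dd$ of \textit{finite type} if $P$ has finitely many orbits of nilpotent elements in $\pp$. Equivalently, there are finitely many isomorphism classes of nilpotent $K[x]$-modules with a flag of submodules of type $\dd$. By the Krull--Remak--Schmidt theorem, adding a fixed direct summand is injective on isomorphism classes. So every $\ee$ with $0\leq e_i\leq d_i$ is then of finite type as well.\\[1ex]
Boos and Bulois classified the vectors of finite type \cite{BB}. Among them are all $\dd$ with $d\leq5$ \cite{Ka}, and all $(d_1,d_2)$ with $\min(d_1,d_2)\leq5$ \cite{Mu}.\\[1ex]
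Let $r=2$ and let $V=\bigoplus_{j=1}^{\ell}V^j$ be a grading for which $V_1$ is a graded subspace. Put $a_j=\dim V^j$ and $b_j=\dim(V^j\cap V_1)$. An element of $\pp$ of degree one, together with the inclusion $V_1\subset V$, is a graded nilpotent pair in the sense of \cite{Bo}, that is, a representation of the staircase algebra of the partition $(\ell,\ell)$. The Tits form of this algebra is
\[q(a,b)=\sum_j\big(a_j^2+b_j^2-a_ja_{j+1}-b_jb_{j+1}-b_ja_j+b_ja_{j+1}\big),\]
where $a_{\ell+1}=b_{\ell+1}=0$. Write $\pp=\bigoplus_k\pp_k$ for the induced grading. Since $\dim\pp_k=\sum_j\big(a_ja_{j+k}-b_j(a_{j+k}-b_{j+k})\big)$, we have
\begin{equation}\label{tits}
q(a,b)=\dim\pp_0-\dim\pp_1 .
\end{equation}

\section{Link to commuting pairs}\label{SectLink}
In this section the characteristic is arbitrary. For an $A$-point of $H(\nn)$, the $A$-module $I_0/I_r$ is locally free of rank $d$, and the $I_i/I_r$ form a flag of type $\dd$ in it. Let $\widetilde H(\nn)\to H(\nn)$ be the principal $P$-bundle of isomorphisms $I_0/I_r\cong V\otimes A$ which respect the flags. Multiplication by $X$ and $Y$ defines a morphism
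\[\mu:\widetilde H(\nn)\longrightarrow\CC(\dd).\]

\subsection{The regular locus}
Let $\CC(\dd)^{\rm reg}$ be the open subscheme of pairs $(x,y)$ such that some linear combination of $x$ and $y$ has a cyclic vector.
\begin{lemma}\label{regular}
The scheme $\CC(\dd)^{\rm reg}$ is smooth and irreducible of dimension $\dim\pp+d$.
\end{lemma}
\begin{proof}
The elements $x\in\pp$ with a cyclic vector form a non-empty open subset. The centralizer of such an $x$ in $\End(V)$ is $K[x]$, which has dimension $d$ and lies in $\pp$. Thus $y\mapsto[x,y]$ has constant rank over this subset, and $\CC(\dd)$ restricts to a vector bundle of rank $d$ over it. The translates of this bundle under $\GL_2$ cover $\CC(\dd)^{\rm reg}$. Any two of them meet, since both contain a general pair of diagonal matrices.
\end{proof}

\subsection{Smoothness}
\begin{theorem}\label{link}
The morphism $\mu$ is smooth of relative dimension $n_0+n_r$.
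\end{theorem}
\begin{proof}
We verify the infinitesimal lifting criterion. Let $A'\to A$ be a surjection of local Artinian $K$-algebras with residue field $K$ and with kernel $\mathfrak a$. Consider an $A$-point of $\widetilde H(\nn)$. It consists of a chain $I_0\supset\dots\supset I_r$ and a surjection of $R_A$-modules $\varphi:I_0\to Q=V\otimes A$ with $I_i=\varphi^{-1}(V_i\otimes A)$. Consider also an $A'$-point of $\CC(\dd)$ lifting its image. This is an $R_{A'}$-module $Q'=V\otimes A'$ with submodules $V_i\otimes A'$ and with $Q'/\mathfrak aQ'=Q$.\\[1ex]
All quotients involved are supported on the finite set defined by $I_r$. We may thus replace $R$ by its localization $\Oc$ at this set. Choose $M$ and $\Delta$ for $I_0$ as in Lemma \ref{HB}, and put
\[\psi=\varphi\circ\Delta:\Oc_A^{\,g+1}\to Q.\]
Since the source is free, $\psi$ lifts to a homomorphism $\psi':\Oc_{A'}^{\,g+1}\to Q'$. By Nakayama's lemma, $\psi'$ is surjective.\\[1ex]
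We claim that $\ker\psi'\to\ker\psi$ is surjective. Let $v\in\ker\psi$ and let $v'$ be any lift of $v$. Then $\psi'(v')$ lies in $\mathfrak aQ'=\psi'(\mathfrak a\Oc_{A'}^{\,g+1})$. Subtracting a suitable element of $\mathfrak a\Oc_{A'}^{\,g+1}$ from $v'$ gives a lift in $\ker\psi'$.\\[1ex]
The columns of $M$ lie in $\ker\psi$. By the claim, $M$ has a lift $M'$ with $\psi'M'=0$. Lemma \ref{HB} allows an arbitrary lift. It shows that the ideal $I_0'$ of maximal minors of $M'$ is a flat lift of $I_0$, and identifies it with the cokernel of $M'$. Hence $\psi'$ induces a surjection $\varphi':I_0'\to Q'$ which lifts $\varphi$.\\[1ex]
Put $I_i'=\varphi'^{-1}(V_i\otimes A')$. The exact sequence
\[0\to(V/V_i)\otimes A'\to\Oc_{A'}/I_i'\to\Oc_{A'}/I_0'\to0\]
shows that $\Oc_{A'}/I_i'$ is free of rank $n_i$ over $A'$ and lifts $\Oc_A/I_i$. The ideals $I_i'$ and the map $\varphi'$ form the required $A'$-point of $\widetilde H(\nn)$. So $\mu$ is smooth.\\[1ex]
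Since $H(\nn)$ and $P$ are connected, so is $\widetilde H(\nn)$, and the relative dimension of $\mu$ is constant. We compute it over a chain of reduced subschemes. There $\widetilde H(\nn)$ has dimension $2n_r+\dim\pp$. The image point has $d$ distinct joint eigenvalues and thus lies in $\CC(\dd)^{\rm reg}$. By Lemma \ref{regular}, the relative dimension is $2n_r-d=n_0+n_r$.
\end{proof}

\begin{lemma}\label{image}
The morphism $\mu$ is surjective if and only if $n_0\geq\binom d2$.
\end{lemma}
\begin{proof}
The image is open by Theorem \ref{link}. It is stable under $(x,y)\mapsto(tx,ty)$ for $t\neq0$, since we can rescale $\Af^2$. Hence $\mu$ is surjective if and only if $(0,0)$ lies in its image.\\[1ex]
If this is the case, then some ideal $I_0$ of colength $n_0$ surjects onto $(R/\mm)^d$, so it needs at least $d$ generators at the origin. An ideal of order $o$ at the origin is locally generated by $o+1$ elements, because the entries of a minimal Hilbert--Burch matrix lie in $\mm$. Thus $I_0\subseteq\mm^{d-1}$ and $n_0\geq\binom d2$.\\[1ex]
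Conversely, take any chain of type $\dd$ between $\mm^{d-1}$ and $\mm^d$, and add the same $n_0-\binom d2$ reduced points to all of its members.
\end{proof}

Both $\widetilde H(\nn)\to H(\nn)$ and $\mu$ are smooth. Counting their relative dimensions gives the following translation.
\begin{corollary}\label{translation}
Let $z\in H(\nn)$ be a closed point and let $c\in\CC(\dd)$ be the image of a point above $z$. Then
\[\dim_zH(\nn)-2n_r=\dim_c\CC(\dd)-(\dim\pp+d),\]
and the same equality holds for the dimensions of the tangent spaces. Moreover, $H(\nn)$ is smooth, reduced, normal, Cohen--Macaulay, Gorenstein or a complete intersection at $z$ if and only if $\CC(\dd)$ has the same property at $c$.
\end{corollary}

\begin{example}\label{segre}
The point $\mm\supset\mm^2$ of $H(1,3)$ corresponds to $(0,0)\in\CC(2)$. The entries of $[x,y]$ generate the ideal of $2\times2$-minors of
\[\begin{pmatrix}x_{11}-x_{22}&x_{12}&x_{21}\\y_{11}-y_{22}&y_{12}&y_{21}\end{pmatrix}.\]
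Hence $\CC(2)$ is the product of $\Af^2$ and the cone over the Segre variety $\mathbf P^1\times\mathbf P^2$. This cone has dimension $4$, is singular only at its vertex, and is not Gorenstein.\\[1ex]
Up to smooth factors, this singularity occurs on $H(\nn)$ whenever $n_0\geq1$ and $d_i\geq2$ for some $i$. Take $I_0=\dots=I_{i-1}=\mm$ and $I_i=\dots=I_r=\mm^2$ at the origin, and fill up the lengths with reduced points elsewhere.
\end{example}

\section{Commuting schemes and representation types}\label{SectTypes}
\subsection{General properties}
\begin{proposition}\label{expected}
Every irreducible component of $\CC(\dd)$ has dimension at least $\dim\pp+d$. If $\charac K=0$, then $\CC(\dd)$ is Cohen--Macaulay at every point at which its dimension equals $\dim\pp+d$.
\end{proposition}
\begin{proof}
The diagonal blocks of $[x,y]$ are the commutators of the diagonal blocks of $x$ and $y$. Hence $\CC(\dd)$ is cut out by $\dim\uu$ equations in
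\[W=\CC(d_1)\times\dots\times\CC(d_r)\times\uu\times\uu .\]
The scheme $W$ is irreducible of dimension $\sum_i(d_i^2+d_i)+2\dim\uu=\dim\pp+d+\dim\uu$, so the first claim follows from Krull's height theorem. In characteristic zero, $W$ is Cohen--Macaulay by Theorem \ref{SY}. Where the dimension drops by exactly $\dim\uu$, the equations therefore form a regular sequence.
\end{proof}

The generalized joint eigenspaces of a commuting pair decompose $V$ compatibly with the flag. We call them the \textit{pieces} of the pair. On each piece we subtract the eigenvalues and obtain a nilpotent pair.
\begin{lemma}\label{strata}
Let $\dd=\ee_1+\dots+\ee_s$ with all $\ee_j\neq0$. For each $j$, let $Z_j\subseteq\CC(\ee_j)$ be a non-empty constructible set of nilpotent pairs which is stable under the parabolic group $P_j$ of $\ee_j$. The pairs in $\CC(\dd)$ with exactly $s$ pieces, lying in $Z_1,\dots,Z_s$, form a set of dimension
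\[\dim\pp+\sum_{j=1}^s\big(2+\dim Z_j-\dim\pp(\ee_j)\big).\]
\end{lemma}
\begin{proof}
The decompositions of the flagged space $V$ into summands of types $\ee_1,\dots,\ee_s$ form the homogeneous space $P/\prod_jP_j$. For each of them we choose $s$ distinct points of $\Af^2$ and an element of $\prod_jZ_j$. The resulting map onto the set in question has finite fibres, since a pair determines its pieces up to their order.
\end{proof}
We refer to the $j$-th summand as the \textit{contribution} of the $j$-th piece.

\subsection{Finite cases}
\begin{proposition}\label{finite}
Let $\charac K=0$ and let $\dd$ be of finite type. Then $\CC(\dd)$ is irreducible, normal and Cohen--Macaulay.
\end{proposition}
\begin{proof}
Let $\ee\neq0$ be the type of a piece; it is of finite type. For a nilpotent $x\in\pp(\ee)$, the stabilizer of $x$ is the unit group of its centralizer in $\pp(\ee)$. So the dimensions of the orbit and of the centralizer add up to $\dim\pp(\ee)$. The nilpotent elements form a proper closed subset of the centralizer, as it contains the identity. There are finitely many orbits, hence the nilpotent pairs in $\CC(\ee)$ form a set of dimension at most $\dim\pp(\ee)-1$. Every piece thus contributes at most $1$.\\[1ex]
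By Lemma \ref{strata}, the pairs with at most $d-2$ pieces form a set of dimension at most $\dim\pp+d-2$. Pairs with $d$ pieces are regular. A pair with $d-1$ pieces is regular unless the nilpotent pair on its two-dimensional piece is zero. In that case this piece contributes $2-\dim\pp(\ee)\leq-1$, so these pairs form a set of dimension at most $\dim\pp+d-3$.\\[1ex]
The complement of $\CC(\dd)^{\rm reg}$ therefore has dimension at most $\dim\pp+d-2$. By Lemma \ref{regular} and Proposition \ref{expected}, $\CC(\dd)$ is irreducible of dimension $\dim\pp+d$, Cohen--Macaulay, and smooth in codimension one. It is normal by Serre's criterion.
\end{proof}

For one block we can say more.
\begin{lemma}\label{singular}
Let $c=(x,y)\in\CC(d)$ define the $R$-module $Q$. The tangent space at $c$ has dimension $d^2+\dim\End_R(Q)$. If $\charac K=0$, then the singular locus of $\CC(d)$ has codimension at least $4$.
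\end{lemma}
\begin{proof}
The tangent space is the kernel of $(u,v)\mapsto[u,y]+[x,v]$. Under the trace form, the orthogonal complement of the image of this map is $\End_R(Q)$. This proves the formula. In particular $\dim\End_R(Q)\geq d$, and $c$ is singular if and only if some piece, of length $k$ say, has more than $k$ independent endomorphisms. Such a piece is neither cyclic nor dual to a cyclic module, so $k\geq2$.\\[1ex]
By Baranovsky's theorem, any piece contributes at most $1$, hence at most its length. By Lemma \ref{strata} it suffices to show that a singular piece of length $k$ contributes at most $k-4$.
\begin{itemize}
\item If $k=2$, its nilpotent pair is zero and it contributes $2-4=-2$.
\item If $k=3$, its top and its socle have dimension at least $2$, so it has a simple direct summand. Apart from the zero pair, such modules form a family over $\mathbf P^1$ of orbits of dimension $4$. The contribution is at most $2+5-9=-2$.
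\item If $k\geq4$, the singular pieces form a proper closed subset of the irreducible variety of nilpotent pairs. The contribution is at most $2+(k^2-2)-k^2=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Wild cases}
\begin{lemma}\label{wild}
Let $r=2$ and let $(a,b)$ be the dimension vector of a grading as in Section \ref{types}. Then $\dim\CC(\dd)\geq\dim\pp+1-q(a,b)$.
\end{lemma}
\begin{proof}
Choose $x\in\pp_1$ such that its centralizer $\pp^x$ has minimal dimension. The differential of the action map $P\times\pp_1\to\pp$ at $(1,x)$ has image $[\pp,x]+\pp_1$. By homogeneity, $[\pp,x]\cap\pp_1=[\pp_0,x]$. Using \eqref{tits}, we get
\[\dim P\cdot\pp_1\geq\dim[\pp,x]+\dim\pp_1-\dim\pp_0=\dim\pp-\dim\pp^x-q(a,b).\]
The elements of $P\cdot\pp_1$ are nilpotent, so adding the scalar matrices raises the dimension by one. Over each element of the resulting set, the fibre of the first projection $\CC(\dd)\to\pp$ has dimension at least $\dim\pp^x$.
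\end{proof}

\begin{example}\label{wildExample}
The staircase algebra of $(10,10)$ is wild by \cite{Bo}, and
\[q\begin{pmatrix}1&2&3&5&5&5&5&3&2&1\\0&0&0&1&2&3&4&3&2&1\end{pmatrix}=-3,\]
where the upper row is $a$. Multiplying this vector by $11$ gives $\dd=(176,176)$ and $1-q=364>352=d$. Hence $\dim\CC(176,176)>\dim\pp+d$.
\end{example}

\section{Results for nested Hilbert schemes}\label{SectResults}
We now translate back. Let $S$ be a surface; by Section \ref{nested}, the statements below may be proved for $S=\Af^2$.

\begin{theorem}\label{twostep}
Let $\charac K=0$ and $0\leq n<m$.
\begin{enumerate}
\item The scheme $\Hilb^{n,m}(S)$ is reduced, normal and Cohen--Macaulay.
\item Its tangent space at $I_0\supset I_1$ has dimension $n+m+\dim\End_{\Oc_S}(I_0/I_1)$.
\item If $n\geq1$ and $m-n\geq2$, then its singular locus has codimension $4$ and it is not Gorenstein. Otherwise it is smooth.
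\end{enumerate}
\end{theorem}
\begin{proof}
The gap vector is $(m-n)$. The first claim follows from Corollary \ref{translation} and Theorem \ref{SY}, and the second from Corollary \ref{translation} and Lemma \ref{singular}.\\[1ex]
If $n=0$ or $m-n=1$, then $I_0/I_1$ is cyclic, so all tangent spaces have dimension $2m$ and the scheme is smooth. In the remaining cases, the singular locus of $\widetilde H(n,m)$ is the preimage of that of $\CC(m-n)$ under the smooth morphism $\mu$. Its codimension is at least $4$ by Lemma \ref{singular}. Example \ref{segre} shows that it equals $4$ and that the scheme is not Gorenstein.
\end{proof}

Corollary \ref{translation} and Lemma \ref{image} also give a converse, which does not use Theorem \ref{SY}.
\begin{corollary}\label{equivalent}
Let $K$ have any characteristic, let $d\geq1$, and fix one of the properties ``reduced'', ``normal'' and ``Cohen--Macaulay''. The following are equivalent:
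\begin{enumerate}
\item $\CC(d)$ has this property;
\item $\Hilb^{n,n+d}(S)$ has it for all $n$;
\item $\Hilb^{n,n+d}(S)$ has it for one $n\geq\binom d2$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{manystep}
Let $\charac K=0$ and $\nn=(n_0<\dots<n_r)$, with gap vector $\dd$.
\begin{enumerate}
\item The scheme $\Hilb^{\nn}(S)$ is Cohen--Macaulay if and only if its dimension is $2n_r$.
\item If it is irreducible, then it is reduced and Cohen--Macaulay.
\item If $\dd$ is of finite type, then it is normal and Cohen--Macaulay.
\item Let $n_0\geq1$. It is Gorenstein if and only if it has dimension $2n_r$ and $\dd=(1,\dots,1)$. In this case it is a local complete intersection.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{translation} and Proposition \ref{expected}, the dimension of $H(\nn)$ is at least $2n_r$ at every point, and $H(\nn)$ is Cohen--Macaulay wherever equality holds. Conversely, a connected Cohen--Macaulay scheme of finite type over $K$ is equidimensional, and $H(\nn)$ has an open subset of dimension $2n_r$. This proves the first claim.\\[1ex]
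If $\Hilb^{\nn}(S)$ is irreducible, then the chains of reduced subschemes are dense. So it has dimension $2n_r$ and is generically smooth. By the first claim it is Cohen--Macaulay, hence it has no embedded components and is reduced. The third claim follows from Proposition \ref{finite} and Corollary \ref{translation}.\\[1ex]
A Gorenstein scheme is Cohen--Macaulay, which forces the dimension to be $2n_r$, and Example \ref{segre} excludes a gap $d_i\geq2$. If all gaps equal $1$, then the scheme $W$ in the proof of Proposition \ref{expected} is an affine space. So $\CC(\dd)$ is a complete intersection wherever it has dimension $\dim\pp+d$, and Corollary \ref{translation} gives the last claim.
\end{proof}

\begin{corollary}
Let $\charac K=0$. Then $\Hilb^{\nn}(S)$ is normal and Cohen--Macaulay if $n_r-n_0\leq5$, and also if $r=2$ and one of the two gaps is at most $5$. On the other hand, $\Hilb^{n,\,n+176,\,n+352}(S)$ is not Cohen--Macaulay for $n\geq\binom{352}{2}$.
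\end{corollary}
\begin{proof}
The first gap vectors are of finite type by Section \ref{types}. In the last case $\mu$ is surjective by Lemma \ref{image}. Example \ref{wildExample} and Corollary \ref{translation} then show that the dimension exceeds $2(n+352)$, and Theorem \ref{manystep} applies.
\end{proof}

\end{document}
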